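\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\wa}{\mathsf{w}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\LA}{\boldsymbol{\lambda}}
\newcommand{\MU}{\boldsymbol{\mu}}
\newcommand{\KA}{\boldsymbol{\kappa}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The graded lift of the oriented skein category]
{The graded lift of the oriented skein category by linear algebra}
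\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}: 17B10, 18M15, 18N25.}

\begin{abstract}
Brundan showed that the oriented skein category is Morita equivalent to a generalized cyclotomic quotient of a Kac-Moody 2-category, and hence has a graded lift. We give a short proof, valid over every field and for all parameters, which covers the oriented Brauer category at the same time. The difficult step in earlier proofs is Rouquier's inversion relation. We deduce it from a lemma comparing the generalized eigenspaces of two matrices. No highest weight theory, control by $K_0$ or Abelian category is needed. We also give a brief derivation of the Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1.}
Let $\k$ be a field. In the {\em quantum case}, fix $q,t\in\k^\times$ with $z:=q-q^{-1}\neq0$. The {\em oriented skein category} $\mathcal{OS}(z,t)$ is the $\k$-linear ribbon category whose objects are words in $\up,\down$ and whose morphisms are linear combinations of framed oriented tangles, modulo three relations: the positive upward crossing $S$ satisfies $S-S^{-1}=z$, a positive curl equals $t$, and a circle equals $(t-t^{-1})/z$. In the {\em degenerate case}, put $q=t=1$ and $z=0$, and let a circle equal $\delta\in\k$. This gives the {\em oriented Brauer category} $\mathcal{OB}(\delta)$.

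We write $\C$ for the additive Karoubi envelope of either category, and $\unit$ for the empty word. The following notation lets us treat the two cases together.
$$
\begin{array}{l|cccc}
&\ell(u)&u^{\pm}&a&b\\\hline
\text{quantum}&zu&q^{\pm2}u&1&t^{-2}\\
\text{degenerate}&1&u\pm1&0&-\delta
\end{array}
$$
Let $I\subseteq\k$ be the closure of $\{a,b\}$ under $i\mapsto i^\pm$. Note that $\ell(i)\ne0$ for $i\in I$. Let $\mathfrak g$ be the Kac-Moody algebra with Cartan matrix
$$
c_{i,j}:=2\delta_{i,j}-\delta_{i,j^+}-\delta_{i,j^-}\qquad(i,j\in I).
$$
It has weight lattice $P$, linearly independent simple roots $\alpha_i$, coroots $h_i$ and fundamental weights $\Lambda_i$. Set $\Lambda:=\Lambda_b-\Lambda_a$.

\vspace{2mm}
\noindent{\bf 1.2.}
We use Rouquier's presentation of the {\em Kac-Moody 2-category} $\UU(\mathfrak g)$; see \cite{R} and \cite[Definition 1.1]{B1}. Its objects are the weights $\lambda\in P$. It is generated by 1-morphisms $E_i:\lambda\to\lambda+\alpha_i$ and $F_i:\lambda\to\lambda-\alpha_i$, and by 2-morphisms
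$$
\xi:E_i\to E_i,\quad \tau:E_iE_j\to E_jE_i,\quad \eta:1\to F_iE_i,\quad \eps:E_iF_i\to1.
$$
Strands are numbered from right to left. Put $Q_{i,i}:=0$ and $Q_{i,j}(u,v):=(u-v)^{\delta_{j,i^+}}(v-u)^{\delta_{i,j^+}}$ for $i\neq j$. There are three groups of relations. The {\em quiver Hecke relations}, on $E_iE_j$ and $E_iE_jE_k$, are
\begin{gather*}
\xi_2\tau-\tau\xi_1=\tau\xi_2-\xi_1\tau=\delta_{i,j},\qquad \tau^2=Q_{i,j}(\xi_2,\xi_1),\\
\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1=\delta_{i,k}\frac{Q_{i,j}(\xi_3,\xi_2)-Q_{i,j}(\xi_1,\xi_2)}{\xi_3-\xi_1}.
\end{gather*}
Next, $\eta$ and $\eps$ make $F_i$ right adjoint to $E_i$. The mate of $\xi$ on $F_i$ is again denoted $\xi$, and the mate of $\tau$ is denoted $\hat\tau:E_jF_i\to F_iE_j$. Finally, the {\em inversion relations} say that $\hat\tau$ is invertible for $i\ne j$, and that the following are invertible, where $n:=\langle h_i,\lambda\rangle$:
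\begin{align}
(\hat\tau,\eps,\eps\xi,\dots,\eps\xi^{n-1})&:E_iF_i1_\lambda\to F_iE_i1_\lambda\oplus1_\lambda^{\oplus n}&&\text{if }n\geq0,\label{inv1}\\
(\hat\tau,\eta,\xi\eta,\dots,\xi^{-n-1}\eta)&:E_iF_i1_\lambda\oplus1_\lambda^{\oplus-n}\to F_iE_i1_\lambda&&\text{if }n\leq0.\label{inv2}
\end{align}
There is also a second adjunction $\eta':1\to E_iF_i$, $\eps':F_iE_i\to1$; see (Q2) below.

Let $\mathcal R(\Lambda):=\bigoplus_{\lambda\in P}\mathcal{H}om_{\UU(\mathfrak g)}(\Lambda,\lambda)$ be the universal 2-representation. Let $\V$ be its quotient by the invariant ideal generated by
\begin{equation}\label{ideal}
\xi^{\delta_{i,a}}\in\End(E_i1_\Lambda),\qquad
\xi^{\delta_{i,b}}\in\End(F_i1_\Lambda)\qquad(i\in I)
\end{equation}
and, if $a=b$, by the bubble $\eps\eta'\in\End(1_\Lambda)$ with label $a$. This is Webster's generalized cyclotomic quotient $\V(-\Lambda_a|\Lambda_b)$ from \cite{W1}. It is $\mathbb Z$-graded, since these generators are homogeneous. Write $\dot\V$ for its additive Karoubi envelope.

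Our subject is the main theorem of \cite{B2}, which is Theorem 1.9 there in the quantum case and Theorem 1.11 in the degenerate case.

\begin{theorem}\label{main}
There is a decomposition $\C=\bigoplus_{\lambda\in P}\C_\lambda$ making $\C$ a 2-representation of $\UU(\mathfrak g)$, in which $E_i$ and $F_i$ are the generalized $i$-eigenspaces of the Jucys-Murphy elements on $\up\otimes-$ and $\down\otimes-$. Evaluation at $\unit$ is a full strongly equivariant functor $\Theta:\mathcal R(\Lambda)\to\C$. It factors through $\V$ and induces a strongly equivariant equivalence $\dot\V\to\C$.
\end{theorem}

\noindent{\bf 1.3.}
Most of the work in proving Theorem~\ref{main} lies in (\ref{inv1})--(\ref{inv2}). Two methods have been available; see the introduction of \cite{BSW3} for a recent account. In \cite{B2}, one develops a highest weight theory for $\C$-modules, proves branching rules, characters and a linkage principle, and then applies Rouquier's control by $K_0$, which rests on the structure theory of \cite{CR}. Brundan, Savage and Webster \cite{BSW1} avoid $K_0$. They pass from a Heisenberg action on an Abelian category, over an algebraically closed field, to a Kac-Moody action, checking the inversion relation by an indirect argument with the Chinese remainder theorem. Their Theorem B is a far-reaching generalization of Theorem~\ref{main}. In \cite{BSW2} they also compute the second adjunction explicitly.

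Here is the idea of our proof. The sideways crossing identifies $\up\down$ with $\down\up$, and under this identification the two Jucys-Murphy operators differ by a map factoring through a cap and a cup. The generating function of dotted bubbles is the determinant attached to this perturbation. Its order at $i$ shows that the two sides of (\ref{inv1}) have the same dimension after applying any $\Hom(N,-)$. The resolvent identity shows that (\ref{inv1}) is injective, and (\ref{inv2}) is the transposed statement. All of this is Lemma~\ref{key}.

The determinant identity is the classical Weinstein-Aronszajn formula \cite[\S IV.6]{Ka}; we have not seen it used for the inversion relation. The bubble generating function, its slide formula and the use of its zeros and poles as weights are from \cite{BSW1}. The final reduction to the Hecke algebra follows \cite{B2}, except that we need not know beforehand that $\V$ has finite-dimensional morphism spaces.

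\vspace{2mm}
\noindent{\bf 1.4.}
The proof quotes four earlier results. All four are also used in \cite{B2}, and none concerns a Kac-Moody action on $\C$.
\begin{itemize}
\item[(Q1)] {\em Turaev's basis theorem} (\cite[Theorems 5.1 and 5.2.3]{T}; see \cite{BCNR} in the degenerate case). A basis for the morphisms between two words is obtained by choosing, for each oriented matching of the endpoints, one diagram with no circles, no self-crossings and no two strands crossing twice. Hence morphism spaces in $\C$ are finite-dimensional, and $\End(\up^r)$ is the Hecke algebra $H_r$ (the group algebra of the symmetric group in the degenerate case).
\item[(Q2)] {\em The second adjunction} \cite{B1}. In $\UU(\mathfrak g)$, there are $\eta',\eps'$ making $F_i$ left adjoint to $E_i$. If $\langle h_i,\lambda\rangle=0$, then $\eta':1_\lambda\to E_iF_i1_\lambda$ is a nonzero scalar multiple of $\hat\tau^{-1}\eta$.
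\item[(Q3)] {\em The Khovanov-Lauda spanning set} (\cite[Proposition 3.11]{KL}; see \cite{BE} for general $Q_{i,j}$). For $\bi\in I^r$, write $E_{\bi}:=E_{i_r}\cdots E_{i_1}$. Then $\Hom(E_{\bj}1_\lambda,E_{\bi}1_\lambda)$ is spanned by elements of the quiver Hecke algebra multiplied on the right by monomials in the following endomorphisms of $1_\lambda$. For each $i\in I$, with $n=\langle h_i,\lambda\rangle$, take the bubbles $\eps\xi^k\eta'$ $(k\geq n)$ if $n\ge0$, and the bubbles $\eps'\xi^k\eta$ $(k\geq-n)$ if $n<0$.
\item[(Q4)] {\em The isomorphism between Hecke and quiver Hecke algebras}, stated as Theorem~\ref{bkr} below.
\end{itemize}

\vspace{2mm}
\noindent{\bf 1.5.}
The other result announced in the abstract of \cite{B2} is the computation of $K_0(\C)$. Our proof of Theorem~\ref{main} does not use it, but we include a brief proof. Let $\C^\circ$ be the additive Karoubi envelope of the monoidal subcategory spanned by diagrams without cups or caps in which upward strands pass under downward ones. The remaining notation is that of \cite[\S1.7]{B2}, and is recalled in section~\ref{groth}.

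\begin{theorem}\label{k0}
The inclusion induces a ring isomorphism $K_0(\C^\circ)\to K_0(\C)$. This identifies $K_0(\C)$ with a subring of $\Sym\otimes\Sym$ so that the indecomposable objects have classes
$$
[\mathrm P(\MU)]=\sum_{\LA,\KA}[\bar\Delta(\LA):\mathrm L(\MU)]\,[\mathrm S(\KA):\mathrm D(\LA)]\,\chi_{\KA},
\qquad
\chi_{\KA}:=\sum_\nu(-1)^{|\nu|}s_{\kappa^\up/\nu}\otimes s_{\kappa^\down/\nu^{\mathsf t}}.
$$
\end{theorem}

The argument for this is a compressed form of ideas in \cite{B2,CW,FLP,Ko}. We do not reprove the semisimplicity criterion or the tensor product categorification theorem of \cite{B2}.

\vspace{2mm}
\noindent{\bf 1.6.}
Section~\ref{linalg} contains the lemma from linear algebra. Section~\ref{dots} collects identities in $\C$. The action is constructed in section~\ref{action}, and Theorem~\ref{main} is proved in section~\ref{equiv}. Section~\ref{groth} is independent of these and proves Theorem~\ref{k0}.

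\section{A lemma from linear algebra}\label{linalg}

Let $U$ and $W$ be finite-dimensional vector spaces. Suppose that $A,B\in\End(W)$ satisfy
$$
A-B=cd\qquad\text{for linear maps }c:U\to W,\ d:W\to U.
$$
Put $O(u):=1+d(u-A)^{-1}c$, a matrix of rational functions. Fix $i\in\k$. Let $W_A$ and $W_B$ be the generalized $i$-eigenspaces of $A$ and $B$, and let $\pi:W\to W_A$ be the projection commuting with $A$. The {\em order} of a rational function at $i$ is its order of vanishing, which is negative at a pole.

\begin{lemma}\label{key}
Assume that, in some basis of $U$, the matrix $O(u)$ is upper triangular and all its diagonal entries have order $n$ at $i$. Then the following map is bijective:
\begin{align*}
W_B&\to W_A\oplus U^{\oplus n},& w&\mapsto\big(\pi w,\ (d(B-i)^kw)_{0\le k<n}\big)&&\text{if }n\geq0,\\
W_B\oplus U^{\oplus-n}&\to W_A,&(w,(v_k))&\mapsto\pi w+\textstyle\sum_{0\le k<-n}(A-i)^k\pi cv_k&&\text{if }n\leq0.
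\end{align*}
\end{lemma}

\begin{proof}
Write $R_A:=(u-A)^{-1}$ and $R_B:=(u-B)^{-1}$. We have
$$
\det(u-B)/\det(u-A)=\det(1+R_Acd)=\det O(u).
$$
Comparing orders at $i$ gives $\dim W_B-\dim W_A=n\dim U$. So the source and target have equal dimension. We also have
\begin{equation}\label{res}
R_A-R_B=R_Ac\,dR_B,\qquad\text{hence}\qquad dR_A=O\,dR_B.
\end{equation}

Suppose $n\geq0$, and let $w$ lie in the kernel. Since $\pi w=0$, the function $R_Aw$ is regular at $i$. The other conditions on $w$ say that
$$
f:=dR_Bw=\sum_{k\geq n}\frac{d(B-i)^kw}{(u-i)^{k+1}}.
$$
If $f\neq0$, its last nonzero coordinate has a pole of order greater than $n$ at $i$. Then the same coordinate of $Of=dR_Aw$ has a pole at $i$, a contradiction. So $f=0$, and (\ref{res}) shows that $R_Bw=R_Aw$ is regular at $i$. Its residue there is $w$, so $w=0$.

Suppose $n\le0$. The transpose of the second map is the first map for the data $(B^{\mathsf T},A^{\mathsf T},-d^{\mathsf T},c^{\mathsf T})$ in place of $(A,B,c,d)$. For these data, $O$ is replaced by $(1-dR_Bc)^{\mathsf T}$, which equals $(O^{-1})^{\mathsf T}$ by (\ref{res}). This is triangular with diagonal entries of order $-n$, so the first case applies.
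\end{proof}

\section{Dots and bubbles}\label{dots}

Let $E:=\up\otimes-$ and $F:=\down\otimes-$, and let $\eta:1\to FE$ and $\eps:EF\to1$ be given by the rightward cup and cap. The {\em Jucys-Murphy element}, or {\em dot}, is the following natural endomorphism $x$ of $E$. In the quantum case it is the double braiding of $\up\otimes M$. In the degenerate case, for a word $M$, it is a sum over the strands of $M$: an upward strand contributes its transposition with the leftmost strand, and a downward strand contributes minus the cap and cup joining it to the leftmost strand. This is natural because it commutes with permutations of $M$, and the terms from the two ends of a cup or cap cancel.

On $E\unit$ we have $x=a$. On $E^2$, put $x_1:=Ex$ and $x_2:=xE$. These commute, and the definition gives $x_2=Sx_1S$ in the quantum case and $x_2=Sx_1S+S$ in the degenerate case. So $S$ and $x$ generate an action of the affine Hecke algebra on each $E^r$, and
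\begin{equation}\label{hecke}
x_2S-Sx_1=Sx_2-x_1S=\ell(x_2),\qquad \ell(x_2)S^{-1}=S\ell(x_1).
\end{equation}
We need the usual intertwiner $\varphi$ and a linear polynomial $p$:
\begin{gather*}
\varphi:=S(x_2-x_1)-\ell(x_2),\\
p(x_1,x_2):=q^{-1}(x_2^+-x_1)=q^{-1}(x_2-x_1)+\ell(x_2).
\end{gather*}
From (\ref{hecke}) and $S^2=zS+1$ one gets
\begin{equation}\label{phi}
\varphi x_1=x_2\varphi,\qquad\varphi x_2=x_1\varphi,\qquad\varphi^2=p(x_1,x_2)\,p(x_2,x_1).
\end{equation}

Let $y:F\to F$ be the mate of $x$. On $EF$ we abbreviate $xF$ and $Ey$ to $x$ and $y$. On $FE$ we write $x':=Fx$ and $y':=yE$. Thus $\eps x=\eps y$ and $x'\eta=y'\eta$. For $f:E^2\to E^2$, let
$$
\hat f:=(FE\eps)\circ(FfF)\circ(\eta EF):EF\to FE.
$$
Sliding dots around the cup and cap gives
\begin{equation}\label{mates}
\hat1=\eta\eps,\quad\widehat{fx_1}=\hat fx,\quad\widehat{x_1f}=\hat fy,\quad\widehat{fx_2}=y'\hat f,\quad\widehat{x_2f}=x'\hat f.
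\end{equation}
The map $\sigma:=\hat S$ is a single sideways crossing, so it is invertible by the second Reidemeister move. Taking mates in (\ref{hecke}) gives the basic identity
\begin{equation}\label{pert}
x'\sigma-\sigma x=y'\sigma-\sigma y=\ell(x')\eta\eps.
\end{equation}
Put $D:=y-x$ and $D':=y'-x'$. Then $\eps D=0$ and $D'\eta=0$, and (\ref{pert}) yields
\begin{equation}\label{D}
\hat\varphi=\sigma D=D'\sigma,\qquad x'\hat\varphi=\hat\varphi x,\qquad y'\hat\varphi=\hat\varphi y.
\end{equation}

The leftward cup and cap are $t\sigma^{-1}\eta$ and $t\eps\sigma^{-1}$, by the curl relation. For $f\in\End(EM)$, define
$$
\tr(f):=\eps\sigma^{-1}\circ Ff\circ\eta\in\End(M).
$$
This is $t^{-1}$ times the result of closing the leftmost strand of $f$ on the left. For $g,h\in\End(M)$ we have
\begin{equation}\label{trace}
\begin{gathered}
\tr(Eg\circ f\circ Eh)=g\tr(f)h,\qquad \tr(1)=(a-b)/\ell(a),\\
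\tr(S)=1,\qquad\tr(S\circ Ef\circ S^{-1})=E\tr(f).
\end{gathered}
\end{equation}
The first identity is naturality, and the next two are the circle and curl relations. In the last one, the open strand passes over the closed strand at both crossings, so the two can be pulled apart.

On $F\unit$, the dot $y$ is a scalar $b'$. Composing the second equality of (\ref{pert}) with $\sigma^{-1}\eta$ at the object $\unit$ gives $(a-b')\eta=\ell(a)\tr(1)\eta$. Hence $y=b$ on $F\unit$.

For $i\in\k$, let $E_i$ and $F_i$ be the summands of $E$ and $F$ given by the generalized $i$-eigenspaces of $x$ and $y$. They exist because morphism spaces are finite-dimensional. Since $y$ is the mate of $x$, the components of $\eta$ and $\eps$ make $F_i$ right adjoint to $E_i$.

\begin{lemma}\label{spec}
If $i\neq j$, then $\hat\varphi$ restricts to an isomorphism $E_jF_i\to F_iE_j$. Moreover, $E=\bigoplus_{i\in I}E_i$ and $F=\bigoplus_{i\in I}F_i$.
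\end{lemma}

\begin{proof}
By (\ref{D}), $\hat\varphi$ is an isomorphism between the summands of $EF$ and $FE$ on which $D$ and $D'$ are invertible, and it intertwines the dots. This proves the first claim.

The second claim says that all eigenvalues of $x$ and $y$ lie in $I$, so we may assume that $\k$ is algebraically closed. Take $i\notin I$ and $j\in I$. Then $E_iE_j\cong E_jE_i$ by (\ref{phi}), and so $F_iF_j\cong F_jF_i$ by adjunction. With the first claim, this shows that $E_i$ and $F_i$ commute up to isomorphism with $E_j$ and $F_j$. Also $E_i\unit=F_i\unit=0$. If a word $X$ in the functors $E_k,F_k$ $(k\in\k)$ has a label outside $I$, we move the rightmost such letter to the right end and find that $X\unit=0$. Every object is a summand of a direct sum of objects $X\unit$, so the claim follows.
\end{proof}

From now on, a {\em labelled word} is a product $X$ of $m\ge0$ letters $E_i$ or $F_i$ with $i\in I$. Let $i_k$ be the label of the $k$th letter, and let $\epsilon_k$ be $1$ or $-1$ according as that letter is an $E$ or an $F$. Put $\wt X:=\Lambda+\sum_k\epsilon_k\alpha_{i_k}$. Write $x_k$ for the dot ($x$ or $y$) on the $k$th letter. The endomorphisms $x_1,\dots,x_m$ of $X\unit$ commute, and each $x_k-i_k$ is nilpotent.

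\begin{lemma}\label{blocks}
If $\wt X\neq\wt Y$, then $\Hom(Y\unit,X\unit)=0$.
\end{lemma}

\begin{proof}
On each word in $\up,\down$, put $Z:=\prod_k(u-x_k)^{\epsilon_k}$. We claim that $Z$ commutes with all morphisms. These are generated by $S$, $\sigma^{-1}$, $\eta$ and $\eps$, because the leftward cup and cap are expressed in terms of them, and every crossing is a rotation of $S$ or $S-z$. By naturality, a generator commutes with the dots on strands not involved in it. For the strands involved, $(u-x_1)(u-x_2)$ commutes with $S$ by (\ref{hecke}). The factor $(u-x)/(u-y)=1+D/(u-y)$ and its primed version are absorbed by $\eps$ and $\eta$, and are intertwined by $\sigma$ thanks to (\ref{D}). This proves the claim.

Composition with $Z$ on $\Hom(Y\unit,X\unit)\otimes\k(u)$ has the single eigenvalue $\prod_k(u-i_k)^{\epsilon_k}$. This can be computed from $X$ or from $Y$, and it determines the weight.
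\end{proof}

Define the bubble generating function
$$
O_M(u):=1+\tr\big(\ell(x)(u-x)^{-1}\big)\in\End(M)\otimes\k(u).
$$
It is natural in $M$ by (\ref{trace}).

\begin{lemma}\label{bubble}
Let $M=X\unit$ for a labelled word $X$, and let $N$ be any object. In some basis of $\Hom(N,M)$, composition with $O_M(u)$ is upper triangular, and each diagonal entry has order $\langle h_i,\wt X\rangle$ at every $i\in I$.
\end{lemma}

\begin{proof}
We first compare $O_{EM}$ with $O_M$ for an arbitrary object $M$. Put $R:=(u-x)^{-1}$ on $EM$ and $R_k:=(u-x_k)^{-1}$ on $E^2M$. By (\ref{hecke}),
\begin{equation}\label{SR}
SR_1=R_2S-\ell(x_2)R_2R_1.
\end{equation}
Applying $\tr$ gives $R=\tr(R_2S)-(O_{EM}-1)R$, that is, $\tr(R_2S)=O_{EM}R$. Now multiply (\ref{SR}) on the right by $\ell(u)S^{-1}$. Using $\ell(u)R_k=\ell(x_k)R_k+z$ and the last relation of (\ref{hecke}), we get
$$
S\ell(x_1)R_1S^{-1}=\ell(x_2)R_2-\ell(u)R_1R_2S\ell(x_1).
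$$
Applying $\tr$ again gives $EO_M=O_{EM}\big(1-\ell(u)\ell(x)R^2\big)$. Since $(u-x)^2-\ell(u)\ell(x)=(u-x^+)(u-x^-)$, this says that
$$
O_{EM}=\gamma(x)\,EO_M,\qquad\text{where}\quad\gamma(x):=\frac{(u-x)^2}{(u-x^+)(u-x^-)}.
$$
The mate of this identity is $FO_M=\gamma(y)\,O_{FM}$. Also $O_\unit=1+(a-b)/(u-a)$ by (\ref{trace}). Hence
$$
O_{X\unit}=\frac{u-b}{u-a}\prod_k\gamma(x_k)^{\epsilon_k}.
$$
Triangularize the commuting operators $x_k$ on $\Hom(N,X\unit)$. The diagonal entries of $O_{X\unit}$ are obtained by replacing each $x_k$ by $i_k$. It remains to note that $(u-b)/(u-a)$ has order $\langle h_i,\Lambda\rangle$ at $i$, and $\gamma(j)$ has order $c_{i,j}$ at $i$.
\end{proof}

\section{Categorical action}\label{action}

Define $\xi:=(x-i)/\ell(i)$ on $E_i$. Define $\tau:E_iE_j\to E_jE_i$ by
\begin{equation}\label{tau}
\tau:=\begin{cases}
\ell(i)(S+q^{-1})\,p(x_1,x_2)^{-1}&\text{if }j=i,\\
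q\ell(j)^{-1}\varphi&\text{if }j=i^+,\\
\varphi\,p(x_1,x_2)^{-1}&\text{otherwise.}
\end{cases}
\end{equation}
This makes sense because $p(x_1,x_2)$ is invertible on $E_iE_j$ when $j\ne i^+$. Let $QH_r$ be the quiver Hecke algebra on $r$ strands, with idempotents $1_{\bi}$ for $\bi\in I^r$. Let $J_r$ be its ideal generated by the elements $\xi_1^{\delta_{i_1,a}}1_{\bi}$. The following is (Q4); see \cite[Main Theorem]{BK}, \cite[\S3.2.6]{R} and \cite{W2}.

\begin{theorem}[Brundan-Kleshchev, Rouquier]\label{bkr}
In any finite-dimensional quotient of the affine Hecke algebra in which the dots have eigenvalues in $I$, the elements $\xi$ and $\tau$ satisfy the quiver Hecke relations. The resulting map $QH_r/J_r\to H_r=\End(\up^r)$ is an isomorphism.
\end{theorem}

Normalizations vary in the literature, so we indicate how ours is matched. In the localized affine Hecke algebra, the elements $w=\varphi\,p(x_1,x_2)^{-1}$ on adjacent strands are involutions which permute the dots and satisfy the braid relations. The three lines of (\ref{tau}) equal
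$$
(\xi_2-\xi_1)^{-1}(1-w),\qquad w(\xi_2-\xi_1),\qquad w.
$$
These are the operators of the standard polynomial representation of $QH_r$ for our $Q_{i,j}$. The map to $H_r$ is onto, since (\ref{tau}) can be solved for $S$. In $QH_r/J_r$, an idempotent with a label outside the component of $a$ is zero, because invertible crossings move the first such label to the first strand. So $QH_r/J_r$ is the level one algebra of \cite{BK} for the quiver with arrows $i\to i^-$, and it has dimension $r!$.

Let $\C_\lambda$ consist of the summands of direct sums of objects $X\unit$ with $\wt X=\lambda$. By Lemmas~\ref{spec} and \ref{blocks}, we have $\C=\bigoplus_{\lambda\in P}\C_\lambda$.

\begin{theorem}\label{act}
The functors $E_i,F_i$ and the natural transformations $\xi,\tau,\eta,\eps$ make $(\C_\lambda)_{\lambda\in P}$ a 2-representation of $\UU(\mathfrak g)$.
\end{theorem}

\begin{proof}
Only the inversion relations remain to be checked.

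Suppose $i\ne j$. If $j=i^+$, then $\hat\tau:E_jF_i\to F_iE_j$ is a nonzero multiple of $\hat\varphi$. Otherwise, the mates of $\tau x_2=x_1\tau$ and $\tau\,p(x_1,x_2)=\varphi$ give $\hat\tau\,p(x,y)=\hat\varphi$, and $p(x,y)$ is invertible on $E_jF_i$. In both cases $\hat\tau$ is invertible by Lemma~\ref{spec}.

Now let $j=i$. Write $\sigma_i$ for the component $E_iF_i\to F_iE_i$ of $\sigma$, and $\eta_i,\eps_i$ for the corresponding components of $\eta,\eps$. On $E_iE_i$ we have
$$
\tau\,p(x_1,x_2)=\ell(i)(S+q^{-1}),\qquad \tau x_1=x_2\tau-\ell(i).
$$
Take mates using (\ref{mates}). The coefficient of $x_1$ in $p$ is $-q^{-1}$, so the second identity turns the first into $p(x',y')\hat\tau+q^{-1}\ell(i)\eta_i\eps_i=\ell(i)(\sigma_i+q^{-1}\eta_i\eps_i)$. Thus
\begin{equation}\label{compare}
p(x',y')\hat\tau=\ell(i)\sigma_i,\qquad p(x',y')\eta_i=\ell(x')\eta_i,
\end{equation}
where the second equality holds because $x'\eta=y'\eta$.

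It suffices to check (\ref{inv1})--(\ref{inv2}) on an object $M=X\unit$ with $\wt X=\lambda$, after applying $\Hom(N,-)$ for an arbitrary $N$. The generalized kernels of $D$ and $D'$ are $\bigoplus_jE_jF_j$ and $\bigoplus_jF_jE_j$. By (\ref{D}), $\sigma$ restricts to an isomorphism between them. The image of $\eta$ lies in the second. So we may put
\begin{gather*}
U:=\Hom(N,M),\qquad W:=\textstyle\bigoplus_j\Hom(N,F_jE_jM),\\
A:=x',\qquad B:=\sigma x\sigma^{-1},\qquad c:=\ell(x')\eta,\qquad d:=\eps\sigma^{-1}.
\end{gather*}
Then $A-B=cd$ by (\ref{pert}), and $1+d(u-A)^{-1}c$ is composition with $O_M(u)$. By Lemma~\ref{bubble}, the hypothesis of Lemma~\ref{key} holds with $n=\langle h_i,\lambda\rangle$. Here
$$
W_A=\Hom(N,F_iE_iM),\qquad W_B=\sigma\Hom(N,E_iF_iM).
$$
So Lemma~\ref{key} shows that the following is an isomorphism on $M$:
\begin{align*}
\big(\sigma_i,\ (\eps_i(x-i)^k)_{0\le k<n}\big)&:E_iF_i\to F_iE_i\oplus1^{\oplus n}&&\text{if }n\geq0,\\
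\big(\sigma_i,\ ((x'-i)^k\ell(x')\eta_i)_{0\le k<-n}\big)&:E_iF_i\oplus1^{\oplus-n}\to F_iE_i&&\text{if }n\leq0.
\end{align*}
Compose with the automorphism $p(x',y')^{-1}$ of $F_iE_i$. By (\ref{compare}), the result is (\ref{inv1}) or (\ref{inv2}) with its entries multiplied by nonzero scalars.
\end{proof}

\section{The equivalence}\label{equiv}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{act}, there is a strongly equivariant functor $\Theta:\mathcal R(\Lambda)\to\C$ with $\Theta(X)=X\unit$. It kills (\ref{ideal}), because $x=a$ on $E\unit$ and $y=b$ on $F\unit$. Suppose that $a=b$. At the object $\unit$, we have $\sigma_a^{-1}\eta=\sigma^{-1}\eta$, and (\ref{compare}) gives $\hat\tau^{-1}\eta=\sigma^{-1}\eta$. By (Q2), the bubble $\eps\eta'$ therefore acts as a multiple of $\tr(1)=(a-b)/\ell(a)=0$. So $\Theta$ factors through $\V$. We must show that
\begin{equation}\label{ff}
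\Hom_\V(Y,X)\to\Hom_\C(Y\unit,X\unit)
\end{equation}
is bijective for all labelled words $X$ and $Y$. By Lemma~\ref{blocks}, we may assume that they have the same weight.

First let $X$ and $Y$ involve only $E$'s. All the bubbles in (Q3) vanish in $\V$. Indeed, $\langle h_i,\Lambda\rangle=-1$ only if $i=a\neq b$, and then the bubbles contain a dot on $E_a1_\Lambda$. For all other $i$, the bubbles factor through $F_i1_\Lambda$, which is zero unless $i=b$. For $i=b$ they contain a dot on $F_b1_\Lambda$, with the one exception of the bubble $\eps\eta'$ for $a=b$, which is zero by definition. So in the sequence
$$
QH_r/J_r\longrightarrow\bigoplus_{\bi,\bj\in I^r}\Hom_\V(E_{\bj},E_{\bi})\longrightarrow\End_\C(\up^r),
$$
the first map is surjective. The composite is bijective by Theorem~\ref{bkr}. Hence both maps are bijective, which proves (\ref{ff}) in this case.

In general, $Y$ has a right adjoint in $\UU(\mathfrak g)$ by (Q2), and $\Theta$ respects adjunctions. So we may assume that $Y$ is empty. Call $X$ {\em good} if (\ref{ff}) is then bijective. Isomorphisms in $\V$ preserve goodness, and a direct sum is good exactly when its summands are. The inversion relations give isomorphisms
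$$
X'E_jF_iX''\oplus(X'X'')^{\oplus m}\cong X'F_iE_jX''\oplus(X'X'')^{\oplus m'}
$$
for suitable $m,m'\geq 0$. By induction on length, we may therefore move all $F$'s to the left, and assume that $X=F_{j_1}\cdots F_{j_r}E_{\bi}$. By adjunction, this word is good because (\ref{ff}) is bijective for $E_{\bj}$ and $E_{\bi}$.

Thus $\V\to\C$ is fully faithful, and in particular $\Theta$ is full. Every object of $\C$ is a summand of a direct sum of objects $X\unit$, so $\dot\V\to\C$ is an equivalence.
\end{proof}

\section{The Grothendieck ring}\label{groth}

Put $\wa_{r,s}:=\down^s\up^r$ and $H_{r,s}:=H_r\otimes H_s$. In $\C^\circ$, every word is isomorphic to exactly one $\wa_{r,s}$. There are no nonzero morphisms between distinct ones, and $\End_{\C^\circ}(\wa_{r,s})=H_{r,s}$ by (Q1).

We recall some standard facts about $H_{r,s}$. Its Specht modules $\mathrm S(\KA)$ are indexed by bipartitions $\KA=(\kappa^\up,\kappa^\down)$ of $(r,s)$. Its simple modules $\mathrm D(\LA)$ are indexed by the restricted ones; they are absolutely simple and self-dual, with projective covers $\mathrm Y(\LA)$. The assignment
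$$
[\mathrm Y(\LA)]\mapsto\sum_{\KA}[\mathrm S(\KA):\mathrm D(\LA)]\,s_{\kappa^\up}\otimes s_{\kappa^\down}
$$
embeds the ring $K_0(\C^\circ)$ in $\Sym\otimes\Sym$, where $\Sym$ is the ring of symmetric functions and $s_\kappa$ is a Schur function. In each tensor factor, restriction of projective modules corresponds to the coproduct, and $\dim\Hom$ corresponds to the Hall inner product.

For $M\in\C$, let $T_{r,s}(M)$ and $T'_{r,s}(M)$ be the quotients of $\Hom(\wa_{r,s},M)$ and $\Hom(M,\wa_{r,s})$ by the morphisms that factor through direct sums of words shorter than $\wa_{r,s}$. The {\em proper standard module} is the functor $\bar\Delta(\LA):=\mathrm D(\LA)\otimes_{H_{r,s}}T'_{r,s}(-)$. The indecomposable objects $\mathrm P(\MU)$ are labelled in the proof below, and $\mathrm L(\MU)$ is the simple head of $\Hom(-,\mathrm P(\MU))$.

\begin{proof}[Proof of Theorem~\ref{k0}]
Choose the basis in (Q1) to consist of products $f^+f^\circ f^-$. Here $f^\circ$ lies in $\C^\circ$, while $f^+$ consists of cups, and $f^-$ of caps, together with through strands that do not cross each other. We claim that a composite $fg$ through a word of length $m$ is a combination of basis elements with at most $m$ through strands. We may take $f$ and $g$ to be basis elements. If one of them has fewer than $m$ through strands, use induction on $m$. Otherwise $fg=f^+(f^\circ g^\circ)g^-$, and the claim is clear.

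It follows that $T_{r,s}(M)$ is a free right $H_{r,s}$-module when $M$ is a word, and so is projective for every $M$. Hence the $T_{r,s}$ together define an additive map $T:K_0(\C)\to K_0(\C^\circ)$. It also follows that $T_{r,s}(\wa_{r,s})=H_{r,s}$, so $\End_\C(\wa_{r,s})$ is the direct sum of $H_{r,s}$ and the ideal of morphisms factoring through shorter words.

Let $\iota:\C^\circ\to\C$ be the inclusion. A primitive idempotent lies in that ideal exactly when its image is a summand of a shorter word. By lifting idempotents, $\iota\mathrm Y(\LA)$ is therefore the direct sum of one indecomposable $\mathrm P(\LA)$ and summands of shorter words, and the $\mathrm P(\LA)$ run once through all indecomposables. By unitriangularity, $\iota$ induces a ring isomorphism on $K_0$.

Next we compute $T\iota$. Composing with $d$ nested cups in the middle of $\wa_{r,s}$ gives a bimodule isomorphism
$$
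H_s\otimes_{H_d}H_r\longrightarrow T_{r-d,s-d}(\wa_{r,s}),
$$
where $H_d$ acts on the strands meeting the cups. The map is well defined because crossings slide around the cups. It is bijective because the basis given by minimal coset representatives in $H_s$ and all permutations in $H_r$ maps to a basis as in (Q1). By the facts recalled above, $T\iota=\sum_\nu s_\nu^\perp\otimes s_\nu^\perp$, where $s_\nu^\perp s_\kappa=s_{\kappa/\nu}$. By the two Cauchy identities, the inverse of this operator is $\sum_\nu(-1)^{|\nu|}s_\nu^\perp\otimes s_{\nu^{\mathsf t}}^\perp$. This inverse sends $s_{\kappa^\up}\otimes s_{\kappa^\down}$ to $\chi_{\KA}$.

It remains to show that the multiplicity of $\mathrm Y(\LA)$ in $T_{r,s}(\mathrm P(\MU))$ is $[\bar\Delta(\LA):\mathrm L(\MU)]$. Turning tangles over about a horizontal axis and reversing orientations is a duality of $\C$. It fixes words and the generators of $H_{r,s}$, and exchanges $T_{r,s}$ with $T'_{r,s}$. Since the $\mathrm D(\MU)$ are self-dual, it fixes each $\mathrm P(\MU)$ up to isomorphism. So the multiplicity equals
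$$
\dim\mathrm D(\LA)\otimes_{H_{r,s}}T'_{r,s}(\mathrm P(\MU))=\dim\bar\Delta(\LA)(\mathrm P(\MU))=[\bar\Delta(\LA):\mathrm L(\MU)].\qedhere
$$
\end{proof}

\end{document}
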